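\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\inact}{inact}
\DeclareMathOperator{\inta}{int}
\DeclareMathOperator{\exta}{ext}
\DeclareMathOperator{\cct}{cct}

\title{A short proof of the activities expansion\\ for multimatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merino, Moffatt and Noble expressed the weighted transition polynomial of a non-degenerate multimatroid as a sum over its bases, extending the activities expansion of the Tutte polynomial. We give a short proof of their theorem from the rank axioms. It uses no minors, no recursion for the polynomial and no circuit elimination. One comparison of ranks shows that the transversals fall into Cartesian products on which the activities are constant, and on each product the expansion is the distributive law. The other three main theorems of their paper follow in a few lines each.
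\end{abstract}

\section{Introduction}

The Tutte polynomial of a matroid $M=(E,r)$ can be written as a sum over all subsets of $E$, or as a sum over the bases alone. The first form is
\[ T(M;x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}.\]
The second needs a total ordering of $E$. For a basis $B$, let $\inta(B)$ consist of the elements of $B$ that are least in their fundamental cocircuits, and let $\exta(B)$ consist of the elements of $E-B$ that are least in their fundamental circuits. (Our matroid terminology follows~\cite{Oxley}.)

\begin{theorem}[Tutte~\cite{Tutte}, Crapo~\cite{Crapo}]\label{thm:tutte}
For every matroid $M$ and every total ordering of its elements,
\[ T(M;x,y)=\sum_{B\text{ a basis of }M} x^{|\inta(B)|}y^{|\exta(B)|}.\]
\end{theorem}

Crapo also showed that the intervals $[B-\inta(B),B\cup\exta(B)]$ partition $2^E$. This explains the theorem, since the terms of the first sum indexed by one interval add up to one term of the second. Backman~\cite{Backman} surveys the many later versions of these results.

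Bouchet's multimatroids~\cite{Bouchet} generalize both matroids and delta-matroids. For them the role of the Tutte polynomial is taken by the weighted transition polynomial of Brijder and Hoogeboom~\cite{BH}. Morse~\cite{Morse} found an activities expansion in the case of delta-matroids by analysing a tree of minors. Merino, Moffatt and Noble~\cite[Theorem~3.5]{MMN} then found one for all non-degenerate multimatroids. It contains Theorem~\ref{thm:tutte}, Morse's expansion and an expansion for ribbon graphs as special cases. Their proof is an induction on the number of skew classes. It rests on a recursion from~\cite{BH}, on results of Bouchet about circuits and minors, and on three lemmas that follow bases, fundamental circuits and activities into minors, with singular and non-singular skew classes treated separately.

\smallskip

Here we prove the same expansion, Theorem~\ref{thm:main}, without leaving the given multimatroid. A skew class is active for a transversal exactly when one of its elements is spanned by the part of the transversal in the greater classes. The rank axioms then fix the effect of each element of that class on the rank, whatever is chosen in the smaller classes. So the choice made in an active class has no influence on any activity, and the sum over these choices factorizes. Beyond the axioms we use only the description of matroid closure by circuits.

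The plan of summing over the blocks of a partition goes back to Crapo. Activities of arbitrary subsets of a matroid are due to Gordon and Traldi~\cite{GT}, and their relation to nullity also appears in~\cite{LV}. Partitions obtained by examining the elements one at a time were studied by Gordon and McMahon~\cite{GM} and by Courtiel~\cite{Courtiel}. The closest earlier work is~\cite[Section~4]{MMN}. The partition that we use is constructed there, after the activities expansion has been proved, in order to extend a formula of Kochol~\cite{Kochol}. That construction depends on an extremal choice of a skew class and a circuit, followed by strong circuit elimination, a tool that Pierson~\cite{Pierson} had used similarly for matroids. Our contribution is to replace this argument by the comparison of ranks in Lemma~\ref{lem:box}, and to obtain the activities expansion directly from it. The theorems themselves are not new.

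Section~\ref{sec:mm} gives the definitions and one consequence of the axioms. The proof of the expansion is completed in Subsection~\ref{ss:exp}. In Subsection~\ref{ss:cover} and Section~\ref{sec:comp} we read off the other three main theorems of~\cite{MMN}.

\section{Multimatroids}\label{sec:mm}

Let $\Omega$ be a partition of a finite set $U$ into non-empty sets, the \emph{skew classes}. A subset of $U$ is a \emph{subtransversal} if it has at most one element in every skew class, and a \emph{transversal} if it has exactly one. We write $T_\omega$ for the element of a transversal $T$ in the class $\omega$, and $S+u$ for $S\cup\{u\}$.

A \emph{multimatroid} $Z=(U,\Omega,r)$ assigns a non-negative integer $r(S)$ to each subtransversal $S$, subject to two conditions.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} On the subsets of any one transversal, $r$ is the rank function of a matroid.
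\item\label{R2} If $u$ and $v$ are distinct elements of a skew class that the subtransversal $S$ misses, then
$r(S+u)+r(S+v)\geq 2r(S)+1$.
\end{enumerate}
The \emph{nullity} of $S$ is $n(S):=|S|-r(S)$, and $S$ is \emph{independent} if $n(S)=0$. The maximal independent subtransversals are the \emph{bases}, and they form the set $\mathcal B(Z)$. The minimal subtransversals that are not independent are the \emph{circuits}.

We call $Z$ \emph{non-degenerate} if $|\omega|\geq 2$ for all $\omega\in\Omega$. In that case \ref{R2} extends an independent set into any class that it misses, so the bases are exactly the transversals of nullity zero.

Suppose that a subtransversal $S$ misses the skew class of an element $u$. We say that $S$ \emph{spans} $u$ if $r(S+u)=r(S)$. By \ref{R1}, applied to a transversal containing $S+u$, the usual description of closure in a matroid~\cite[Section~1.4]{Oxley} gives
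\begin{equation}\label{eq:span}
S\text{ spans }u\quad\Longleftrightarrow\quad u\in C\subseteq S+u\text{ for some circuit }C.
\end{equation}
The case $S=\emptyset$ of the following observation is~\cite[Lemma~2.3]{MMN}.

\begin{lemma}\label{lem:rank}
Suppose that $S$ spans an element $e$ of the skew class $\omega$. Then for every subtransversal $X$ that contains $S$ and misses $\omega$, and every $u\in\omega$,
\[ r(X+u)-r(X)=\begin{cases}0&\text{if }u=e,\\ 1&\text{if }u\neq e.\end{cases}\]
\end{lemma}

\begin{proof}
By~\eqref{eq:span}, $X$ spans $e$. For $u\neq e$, applying \ref{R2} to $u$ and $e$ now gives $r(X+u)\geq r(X)+1$, and equality holds by \ref{R1}.
\end{proof}

\begin{example}\label{eg}
Take the skew classes $\omega_1=\{a,a'\}$, $\omega_2=\{b,b',b''\}$ and $\omega_3=\{c,c'\}$. Give each subtransversal its rank in the matroid in which $a$, $b$ and $c$ are parallel and the primed elements are coloops. Any two elements of a skew class include a coloop, so \ref{R2} holds. The circuits of this multimatroid are $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$. It has one transversal of nullity two, four of nullity one, and seven bases.
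\end{example}

\section{The transition polynomial}\label{sec:poly}

From now on $Z=(U,\Omega,r)$ is a multimatroid and $\prec$ is an arbitrary total ordering of $\Omega$. Non-degeneracy is assumed only where stated. For indeterminates $t$ and $\mathbf x=(x_u)_{u\in U}$, the \emph{weighted transition polynomial} is the following sum over all transversals:
\[ Q(Z;\mathbf x,t):=\sum_{T}t^{n(T)}\mathbf x_T,\qquad\text{where }\mathbf x_T:=\prod_{u\in T}x_u.\]

\subsection{The expansion over bases}\label{ss:exp}

For a circuit $C$, let $\min(C)$ be its element in the least skew class that it meets. As in~\cite{MMN}, a skew class $\omega$ is \emph{active} for a transversal $T$ if some circuit $C$ has $\min(C)\in\omega$ and $C-\omega\subseteq T$. The active classes form the set $\act(T)$, and the remaining, \emph{inactive}, classes form $\inact(T)$.

To restate this in terms of rank, put $T_{\succ\omega}:=\{T_\gamma:\gamma\succ\omega\}$ and
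\[ F(T):=\bigcup_{\omega\in\Omega}\{u\in\omega: T_{\succ\omega}\text{ spans }u\}.\]
By~\eqref{eq:span},
\begin{equation}\label{eq:F}
F(T)=\{\min(C): C\text{ is a circuit and }C-\{\min(C)\}\subseteq T\}.
\end{equation}
Thus $\omega$ is active for $T$ if and only if it meets $F(T)$. By Lemma~\ref{lem:rank} it then does so in a single element, which we call $\underline T_\omega$.

For a basis $B$, a circuit showing that $\omega$ is active lies in $B\cup\omega$ but not in $B$. It is therefore the fundamental circuit denoted by $C(B,\omega)$ in~\cite{MMN}, and $\underline B_\omega$ is its only element outside $B$. So $\underline B_\omega$ has the same meaning here as there.

The next two lemmas correspond to Lemmas~3.10 and~4.7 of~\cite{MMN}. We prove both directly.

\begin{lemma}\label{lem:null}
Every transversal $T$ satisfies $n(T)=|T\cap F(T)|$.
\end{lemma}

\begin{proof}
Build $T$ from the empty set, taking the skew classes in decreasing order. When $T_\omega$ is added to $T_{\succ\omega}$, the rank stays the same if $T_\omega\in F(T)$ and rises by one otherwise.
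\end{proof}

The \emph{box} of $T$, written $[T]$, is the set of all transversals that agree with $T$ on the classes in $\inact(T)$.

\begin{lemma}\label{lem:box}
If $T'\in[T]$, then $F(T')=F(T)$. Consequently the boxes partition the set of transversals.
\end{lemma}

\begin{proof}
First suppose that $T'$ differs from $T$ in just one class $\omega\in\act(T)$. Let $v$ be any element of $U$, and let $\gamma$ be its skew class. We show that $v\in F(T)$ if and only if $v\in F(T')$. This is clear when $\gamma\succeq\omega$, as then $T_{\succ\gamma}=T'_{\succ\gamma}$.

When $\gamma\prec\omega$, put $X:=T_{\succ\gamma}-\omega=T'_{\succ\gamma}-\omega$. The subtransversals $X$ and $X+v$ both miss $\omega$, and both contain $T_{\succ\omega}$, which spans $\underline T_\omega$. By Lemma~\ref{lem:rank}, adding an element $u$ of $\omega$ changes their ranks by the same amount, so
\[ r(X+u+v)-r(X+u)=r(X+v)-r(X).\]
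Hence whether $X+u$ spans $v$ does not depend on $u$. Taking $u=T_\omega$ and $u=T'_\omega$ gives the claim.

Since such a change preserves $F$, it preserves the set of active classes. We can therefore reach any $T'\in[T]$ by a sequence of such changes, and $F(T')=F(T)$. In particular $\inact(T')=\inact(T)$, so $[T']=[T]$. As $T\in[T]$, the boxes form a partition.
\end{proof}

We can now prove the activities expansion.

\begin{theorem}[{Merino, Moffatt and Noble~\cite[Theorem~3.5]{MMN}}]\label{thm:main}
For every non-degenerate multimatroid $Z$ and every total ordering of its skew classes,
\[ Q(Z;\mathbf x,t)=\sum_{B\in\mathcal B(Z)}\ \prod_{\omega\in\inact(B)}x_{B_\omega}\prod_{\omega\in\act(B)}\Big(\frac{t\,x_{\underline B_\omega}}{|\omega|-1}+x_{B_\omega}\Big).\]
\end{theorem}

\begin{proof}
Fix a box $[T]$. A member $T'$ of it is given by a free choice of one element from each class in $\act(T)$. By Lemmas~\ref{lem:null} and~\ref{lem:box},
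\begin{equation}\label{eq:null}
n(T')=|T'\cap F(T)|=|\{\omega\in\act(T):T'_\omega=\underline T_\omega\}|.
\end{equation}
Therefore
\begin{equation}\label{eq:box}
\sum_{T'\in[T]}t^{n(T')}\mathbf x_{T'}
=\prod_{\omega\in\inact(T)}x_{T_\omega}\prod_{\omega\in\act(T)}\Big(t\,x_{\underline T_\omega}+\sum_{u\in\omega-\{\underline T_\omega\}}x_u\Big).
\end{equation}
As $|\omega|\geq2$, the factor belonging to an active class $\omega$ equals
\[\sum_{u\in\omega-\{\underline T_\omega\}}\Big(\frac{t\,x_{\underline T_\omega}}{|\omega|-1}+x_u\Big).\]
Multiplying out these sums over $u$ gives one term for each member of $[T]$ that avoids $F(T)$. By~\eqref{eq:null}, these members are the bases in $[T]$. Each such basis $B$ has $F(B)=F(T)$, so its term is the summand for $B$ in the theorem. Summing over the boxes completes the proof.
\end{proof}

\begin{example}[Example~\ref{eg} continued]
Let $\omega_1\prec\omega_2\prec\omega_3$. The six transversals containing $c$ form a box with $F=\{a,b\}$. It contributes $(t+1)(t+2)$ when every $x_u$ is $1$, and this is shared between its bases $\{a',b',c\}$ and $\{a',b'',c\}$. The two transversals containing $b$ and $c'$ form a box with $F=\{a\}$, whose only basis is $\{a',b,c'\}$. Each of the other four transversals is a basis with no active class. The expansion reads
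\[ 2(t+1)(t/2+1)+(t+1)+4=t^2+4t+7.\]
\end{example}

\subsection{Covering the transversals}\label{ss:cover}

The analogue of Crapo's partition comes from a count inside one box. For a basis $B$ of a non-degenerate multimatroid, put
\[ H(B):=\{T\in[B]:T_\omega\in\{B_\omega,\underline B_\omega\}\text{ for all }\omega\in\act(B)\}.\]
By~\eqref{eq:null}, $B$ is the only basis in $H(B)$, so these sets are distinct. For a transversal $T$, let $L(T)$ be the set of skew classes that contain $\min(C)$ for some circuit $C\subseteq T$.

\begin{corollary}[{\cite[Theorem~3.11]{MMN}}]
If $Z$ is non-degenerate, then the number of sets $H(B)$ containing a given transversal $T$ is $\prod_{\omega\in L(T)}(|\omega|-1)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:F}, $L(T)$ consists of the active classes with $T_\omega=\underline T_\omega$. If $T\in H(B)$, then $B\in[T]$. A basis $B$ in $[T]$ is given by choosing $B_\omega\in\omega-\{\underline T_\omega\}$ for each $\omega\in\act(T)$, and it has $F(B)=F(T)$. The requirement $T_\omega\in\{B_\omega,\underline T_\omega\}$ allows all $|\omega|-1$ choices when $\omega\in L(T)$, and exactly the choice $B_\omega=T_\omega$ otherwise.
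\end{proof}

\section{Compatibility and equivalent bases}\label{sec:comp}

In~\cite{MMN}, a transversal $T$ is called \emph{compatible} if no circuit $C$ has $C-T=\{\min(C)\}$. By~\eqref{eq:F}, this says that $F(T)\subseteq T$. Since $F$ is constant on boxes, each box $[T]$ has exactly one compatible member, obtained by choosing $\underline T_\omega$ in every active class. This member is the \emph{canonical compatible transversal} $\cct(T)$ of~\cite{MMN}. It follows that $\cct(T')=\cct(T)$ if and only if $T'\in[T]$.

\begin{corollary}[{\cite[Theorem~4.13]{MMN}}]
For every multimatroid $Z$,
\[ Q(Z;\mathbf x,t)=\sum_{T\text{ compatible}}\ \prod_{\omega\in\inact(T)}x_{T_\omega}\prod_{\omega\in\act(T)}\Big(t\,x_{T_\omega}+\sum_{u\in\omega-\{T_\omega\}}x_u\Big).\]
\end{corollary}

\begin{proof}
Equation~\eqref{eq:box} was derived without using non-degeneracy. Sum it over the boxes, representing each by its compatible member $T$, for which $\underline T_\omega=T_\omega$ in every active class.
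\end{proof}

\begin{corollary}[{\cite[Theorem~4.21]{MMN}}]
Let $B$ be a basis of a non-degenerate multimatroid. The bases $B'$ with $\cct(B')=\cct(B)$ are the transversals that differ from $\cct(B)$ on exactly the classes in $\act(B)$. There are $\prod_{\omega\in\act(B)}(|\omega|-1)$ of them.
\end{corollary}

\begin{proof}
The bases in question are those in $[B]$. By~\eqref{eq:null}, they are the members of $[B]$ that avoid $\underline B_\omega=\cct(B)_\omega$ for every $\omega\in\act(B)$. This leaves $|\omega|-1$ choices in each active class.
\end{proof}

\end{document}
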